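\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\symt}{\operatorname{Sym}^2}
\newcommand{\symtp}{\operatorname{Sym}^2_+}
\newcommand{\SU}{\operatorname{SU}}
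\newcommand{\SO}{\operatorname{SO}}
\newcommand{\U}{\operatorname{U}}

\begin{document}

\title[Commuting operators and irreducible Laplace eigenspaces]
{Commuting operators and generic irreducibility of Laplace eigenspaces
on $\SU(2)^k\times T^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Schueth says that for a generic left invariant metric on
$G=\SU(2)^k\times T^n$, or on a quotient of~$G$ by a discrete central subgroup,
the group acts irreducibly on every real eigenspace of the Laplace operator.
We give a short proof. We write down $2k+2$ commuting left invariant operators of
second order whose joint eigenspaces are irreducible; checking this takes the
Clebsch--Gordan rule and one three-term recursion. The theorem then follows by
counting eigenvalues. The proof also produces explicit metrics with irreducible
real eigenspaces.
\end{abstract}

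\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
On a closed connected manifold of dimension at least two, the Laplace
operator~$\Delta_g$ of a generic Riemannian metric~$g$ has no multiple eigenvalues,
as K.~Uhlenbeck~\cite{U} has shown. If one admits only metrics invariant under a
given group~$G$, then the eigenspaces are $G$-modules, and the most one can hope for
is that they are irreducible. V.~Guillemin asked whether this can be achieved for
a compact Lie group acting on itself by left translations.

D.~Schueth \cite[Theorem~4.7, Corollary~4.10]{S} answered the question for the groups
$\SU(2)^k\times T^n$, where $T^n$ is a torus, and for their quotients by discrete
central subgroups: On these groups, the real eigenspaces of a generic left invariant
metric are irreducible. The analogous problem has since been studied for homogeneous
spaces~\cite{PR}, for torus actions~\cite{CJLS}, and for finite groups~\cite{MS}.
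Our purpose is to give a simpler proof of Schueth's theorem.

The proof in~\cite{S}, which is the only one we know of, turns the problem into the
nonvanishing of three families of resultants. These are checked for $\SU(2)$, in the
main case by a small-parameter argument, and then carried over to products factor
by factor. The difficulty is that unavoidable double eigenvalues on two factors combine
to fourfold eigenvalues on the product, where simple ones are needed. They are split
in \cite[Lemma~4.8(ii)]{S} by means of an involution, a real structure, and a further
one-parameter family of operators. Another argument handles the torus, and the general
case is assembled by pairing off factors.

We proceed differently, and treat all factors and all representations at once.
The Casimir operators of the diagonal copies of $\SU(2)$ in the first $1,2,\ldots,k$
factors commute. By the Clebsch--Gordan rule, they cut every irreducible representation
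into pieces which are irreducible under the full diagonal~$\SU(2)$. So the fourfold
eigenvalues never have to be dealt with. On each piece, one further operator is
tridiagonal and has the smallest possible multiplicities. Adding the Casimir operators
of the single factors and one operator on the torus, we obtain a commuting family
with irreducible joint eigenspaces (Theorem~\ref{thm:main}). The eigenvalues of a linear
combination of commuting operators are linear in the coefficients, so nothing needs to be
perturbed. A Gram determinant then takes us from these special operators to generic metrics.

Each ingredient is classical; what we contribute is their combination for this problem.
Labelling vectors by the Casimir operators of nested diagonals is the successive coupling
of angular momenta in quantum mechanics~\cite{E}; see~\cite{CFR} for its relation to
bending flows and Gaudin algebras. In the absence of a torus, our tridiagonal operator is
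the two-axis countertwisting Hamiltonian of~\cite{KU}. Bounding multiplicities by means of
tridiagonal matrices is standard. It is done, for other operators, in
\cite[Theorem~4.1]{S}, and for a spin in a magnetic field in~\cite{Gh}, where degeneracies
are traced to vanishing off-diagonal entries as in Lemma~\ref{lem:tri} below.
The Gram determinant is the familiar Hankel determinant of power sums.
From~\cite{S} we take over the setting, and the idea of testing polynomial conditions on
symmetric tensors which need not be positive definite. No result of~\cite{S} is used.

\medskip
The plan of the paper is this.
Section~\ref{sec:prelims} fixes notation and recalls the Peter--Weyl decomposition.
In Section~\ref{sec:crit} we show that a commuting family with irreducible joint
eigenspaces yields generic irreducibility (Proposition~\ref{prop:crit}), and illustrate
this with the torus.
In Section~\ref{sec:groups} we construct such a family on $\SU(2)^k\times T^n$
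(Theorem~\ref{thm:main}) and pass to quotients (Corollary~\ref{cor:quot}).

\section{Preliminaries}
\label{sec:prelims}

\begin{notation}
\label{not:basic}
Let $G$ be a compact connected Lie group of dimension~$d$, with Lie algebra~$\g$.
\begin{itemize}
\item[(i)]
Spaces of functions on~$G$ are regarded as $G$-modules via $L(x)f:=f(x^{-1}\,\cdot\,)$.
An element $Y\in\g$ acts on functions as a left invariant vector field, and on a finite
dimensional $G$-module~$V$ by the derived representation.
\item[(ii)]
Let $\symt(\g)$ be the real vector space spanned by the tensors
$X\cdot Y:=\frac12(X\otimes Y+Y\otimes X)$ with $X,Y\in\g$, and put $Y^2:=Y\cdot Y$.
Extending
$$X\cdot Y\longmapsto-\tfrac12(XY+YX)$$
linearly, we associate with each $s\in\symt(\g)$ an operator $D(s)$ on functions and an
operator $D_V(s)$ on~$V$. The operator $D(s)$ is real and commutes with~$L$. It is symmetric
with respect to Haar measure, because this measure is also right invariant, so that left
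invariant vector fields are divergence free.
\item[(iii)]
For a left invariant metric~$g$ with orthonormal basis $Y_1,\ldots,Y_d$ of~$\g$, let
$s_g:=Y_1^2+\ldots+Y_d^2$. The map $g\mapsto s_g$ identifies the left invariant metrics with
the open cone $\symtp(\g)$ of positive definite tensors. Since the $Y_i$ are divergence free,
we have $\Delta_g=D(s_g)$.
\end{itemize}
\end{notation}

\begin{remark}[see \cite{BtD}, sections III.1--III.3]
\label{rem:pw}
Let $\RR\subset C^\infty(G,\R)$ be the sum of all finite dimensional submodules, and let
$\Irr(G)$ be the countable set of irreducible complex $G$-modules, taken up to isomorphism.
Sending $\xi\otimes v$ to the matrix coefficient $x\mapsto\xi(xv)$ gives the Peter--Weyl
isomorphism
\begin{equation}
\label{eq:pw}
\bigoplus_{V\in\Irr(G)}V^*\otimes V\;\cong\;\RR\otimes\C.
\end{equation}
On the summand $V^*\otimes V$, the action $L$ is the action of $G$ on the first factor,
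and $D(s)$ is $\Id\otimes D_V(s)$. Complex conjugation interchanges the summands belonging to
$V$ and~$V^*$. Taking the real functions in larger and larger finite sums closed under
conjugation, we can therefore write $\RR$ as the union of finite dimensional submodules
$0\ne F_1\subset F_2\subset\ldots$ which are invariant under all~$D(s)$.
Every real eigenspace of~$\Delta_g$ is a finite dimensional submodule, and so lies in
some~$F_\nu$.
\end{remark}

\begin{remark}
\label{rem:type}
A module $V\in\Irr(G)$ is \emph{of real type} if it is the complexification of a real
$G$-module. It is \emph{of quaternionic type} if it carries a conjugate linear $G$-map~$J$
with $J^2=-\Id$. Either property implies $V\cong\bar V\cong V^*$. They exclude each other:
If $V$ is of real type, then by Schur's lemma every conjugate linear $G$-map is $c$~times
complex conjugation for some $c\in\C$, and has square $|c|^2\Id$.
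\end{remark}

\section{A criterion for generic irreducibility}
\label{sec:crit}

\begin{definition}
We call $s_1,\ldots,s_r\in\symt(\g)$ a \emph{complete commuting system} for~$G$ if the operators
$D(s_1),\ldots,D(s_r)$ commute on~$\RR$ and each of their joint eigenspaces in~$\RR$ is an
irreducible real $G$-module.
\end{definition}

\begin{proposition}
\label{prop:crit}
Suppose that $G$ has a complete commuting system. Then there are nonzero polynomials
$h_1,h_2,\ldots$ on $\symt(\g)$ such that all real eigenspaces of~$\Delta_g$ are irreducible
if and only if $h_\nu(s_g)\ne0$ for all~$\nu$.
In particular, these metrics form a residual set of full measure in $\symtp(\g)$, and their
orthonormal bases form a residual set of full measure in~$\g^{\oplus d}$.
\end{proposition}

\begin{proof}
Fix $\nu$, and let $N$ be the number of irreducible summands of the real module $F:=F_\nu$.
For any~$s$, this module is the direct sum of the eigenspaces of the symmetric operator
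$S:=D(s)|_F$, and these are submodules. So they are all irreducible if and only if $S$ has
at least $N$ distinct eigenvalues. This in turn means that $\Id,S,\ldots,S^{N-1}$ are linearly
independent, that is, that their Gram determinant
$$h_\nu(s):=\det\bigl(\tr S^{i+j}\bigr)_{0\le i,j<N}$$
is nonzero. Clearly $h_\nu$ is a polynomial in~$s$. Since each real eigenspace of~$\Delta_g$
lies in some~$F_\nu$, we have proved the stated equivalence.

Now let $s_1,\ldots,s_r$ be a complete commuting system. Then $F$ is the direct sum of
irreducible joint eigenspaces, belonging to finitely many joint eigenvalues $\mu\in\R^r$.
Choose $t\in\R^r$ such that the numbers $\langle t,\mu\rangle$ are distinct. For
$s=t_1s_1+\ldots+t_rs_r$, the eigenspaces of~$S$ are precisely these joint eigenspaces.
Hence $h_\nu(s)\ne0$.

The zero set of a nonzero polynomial is closed, nowhere dense, and of measure zero. Apply this
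to the~$h_\nu$ and, on~$\g^{\oplus d}$, to the determinant and the polynomials
$h_\nu(Y_1^2+\ldots+Y_d^2)$. The latter are nonzero because $\symtp(\g)$ is open.
\end{proof}

\begin{example}
\label{ex:torus}
The irreducible complex modules of $T^n:=\R^n/2\pi\Z^n$ are the lines~$\C_\lambda$,
$\lambda\in\Z^n$, on which $x$ acts by $e^{i\langle\lambda,x\rangle}$.
Fix $Z=(\theta_1,\ldots,\theta_n)$ in the Lie algebra~$\R^n$ such that
$1,\theta_1,\ldots,\theta_n$ are linearly independent over~$\Q$. Then $Z$ acts on~$\C_\lambda$
by~$iz$, where $z:=\langle\lambda,Z\rangle$, and
\begin{equation}
\label{eq:z}
z\text{ is irrational unless }\lambda=0,\qquad z^2\text{ determines }\lambda\text{ up to sign}.
\end{equation}
Each eigenspace of $D(Z^2)$ in~$\RR$ is thus spanned by $\cos\langle\lambda,\cdot\,\rangle$ and
$\sin\langle\lambda,\cdot\,\rangle$ for a single~$\lambda$. So $Z^2$ by itself is a complete
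commuting system for~$T^n$.
\end{example}

\section{Products of $\SU(2)$ and a torus, and their quotients}
\label{sec:groups}

\begin{remark}[see \cite{BtD}, section II.5]
\label{rem:su2}
The irreducible complex $\SU(2)$-modules are the spaces~$V_m$, $m\ge0$, of homogeneous
polynomials of degree~$m$ in a row vector $w=(w_1,w_2)$, with $(xv)(w):=v(wx)$.
We use the bases $v_\ell:=w_1^{m-\ell}w_2^\ell$ ($0\le\ell\le m$) of~$V_m$ and
$$
H:=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
A:=\begin{pmatrix}0&i\\i&0\end{pmatrix},\quad
B:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
$$
of $\su(2)$, and the following standard facts.
\begin{itemize}
\item[(i)]
$Hv_\ell=i(m-2\ell)v_\ell$ and $Av_\ell=i(m-\ell)v_{\ell+1}+i\ell v_{\ell-1}$, where
$v_{-1}=v_{m+1}=0$.
\item[(ii)]
The Casimir operator $-(H^2+A^2+B^2)$ acts on~$V_m$ by the scalar $m(m+2)$. In particular, it
commutes with $\su(2)$ on every finite dimensional module.
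\item[(iii)]
(Clebsch--Gordan rule)
$V_a\otimes V_b\cong V_{a+b}\oplus V_{a+b-2}\oplus\ldots\oplus V_{|a-b|}$.
\item[(iv)]
$(J_mv)(w_1,w_2):=\overline{v(-\bar w_2,\bar w_1)}$ defines a conjugate linear $\SU(2)$-map
of~$V_m$ with $J_m^2=(-1)^m\Id$. In particular, $V_m\cong V_m^*$.
\end{itemize}
\end{remark}

\begin{lemma}
\label{lem:tri}
Let $z\in\R$. The eigenspaces of the operator
$$Q_{m,z}:=-\tfrac12\bigl((H+iz)A+A(H+iz)\bigr)$$
on~$V_m$ have dimension at most two. They have dimension one unless $m+z$ is an odd integer.
\end{lemma}

\begin{proof}
Put $c_\ell:=m+z-2\ell-1$. By Remark~\ref{rem:su2}(i),
\begin{equation}
\label{eq:tri}
Q_{m,z}\,v_\ell=(m-\ell)\,c_\ell\,v_{\ell+1}+\ell\,c_{\ell-1}\,v_{\ell-1}.
\end{equation}
The coefficients of an eigenvector $\sum x_\ell v_\ell$ with eigenvalue~$\kappa$ therefore satisfy
$$(\ell+1)\,c_\ell\,x_{\ell+1}=\kappa x_\ell-(m-\ell+1)\,c_{\ell-1}\,x_{\ell-1}
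\qquad(0\le\ell<m,\ \ x_{-1}:=0).$$
So $x_{\ell+1}$ is determined by the preceding coefficients unless $c_\ell=0$. This happens for at
most one~$\ell$, and only if $m+z$ is an odd integer. Thus, apart from~$x_0$, at most one
coefficient is free, and none is free if $m+z$ is not an odd integer.
\end{proof}

\begin{notation}
\label{not:prod}
From now on let $G:=\SU(2)^k\times T^n$ with $k\ge1$ and $n\ge0$.
\begin{itemize}
\item[(i)]
The elements of $\Irr(G)$ are the modules (see \cite{BtD}, section~II.4)
\begin{equation}
\label{eq:V}
V=V_{m_1}\otimes\ldots\otimes V_{m_k}\otimes\C_\lambda.
\end{equation}
Passing to~$V^*$ replaces $\lambda$ by~$-\lambda$. We write $\sigma:=m_1+\ldots+m_k$.
If $\lambda=0$, then the map $J:=J_{m_1}\otimes\ldots\otimes J_{m_k}$ has square $(-1)^\sigma\Id$.
So by Remark~\ref{rem:type},
\begin{equation}
\label{eq:real}
V\text{ is of real type only if }\lambda=0\text{ and }\sigma\text{ is even}.
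\end{equation}
\item[(ii)]
For $X\in\su(2)$, let $X_j\in\g$ be its copy in the $j$-th factor, and let
$X_{[j]}:=X_1+\ldots+X_j$. Let $Z$ be as in Example~\ref{ex:torus} (with $Z=0$ if $n=0$).
We define elements of $\symt(\g)$ by
$$
\Omega_j:=H_j^2+A_j^2+B_j^2,\qquad
C_j:=H_{[j]}^2+A_{[j]}^2+B_{[j]}^2,\qquad
Q:=(H_{[k]}+Z)\cdot A_{[k]},
$$
where $1\le j\le k$.
\end{itemize}
\end{notation}

\begin{lemma}
\label{lem:cg}
Let $V$ be as in~\eqref{eq:V}. Each joint eigenspace of $D_V(C_1),\ldots,D_V(C_k)$ is invariant
under the diagonal subgroup $\SU(2)\subset\SU(2)^k$, and is isomorphic to some~$V_m$ with
$m\equiv\sigma\pmod 2$.
\end{lemma}

\begin{proof}
We may ignore the factor~$\C_\lambda$, and use induction on~$k$. The case $k=1$ is trivial.
For $k>1$, the inductive hypothesis says that each joint eigenspace of the first $k-1$ operators
has the form $M\otimes V_{m_k}$, where $M\cong V_a$ and $a\equiv\sigma-m_k\pmod2$. By the
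Clebsch--Gordan rule, this space is a sum of pairwise nonisomorphic modules~$V_m$ with
$m\equiv\sigma\pmod2$. On these, $D_V(C_k)$ acts by the distinct scalars $m(m+2)$. So they are the
joint eigenspaces of all $k$ operators.
\end{proof}

The two lemmas combine to give the theorem.

\begin{theorem}
\label{thm:main}
The tensors $\Omega_1,\ldots,\Omega_k,\ Z^2,\ C_1,\ldots,C_k,\ Q$ form a complete commuting system
for $G=\SU(2)^k\times T^n$. Hence, for generic left invariant metrics~$g$ on~$G$ in the sense of
Proposition~\ref{prop:crit}, every real eigenspace of~$\Delta_g$ is irreducible.
\end{theorem}

\begin{proof}
On the module~\eqref{eq:V}, the operators $D_V(\Omega_j)$ and $D_V(Z^2)$ are the scalars
$m_j(m_j+2)$ and~$z^2$, where $z=\langle\lambda,Z\rangle$. The Casimir operator $D_V(C_j)$ commutes
with all~$X_{[j]}$, and also with $Z$ and all $X_i$ with $i>j$. It therefore commutes with all
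$X_{[i]}$ with $i\ge j$, and hence with $D_V(C_i)$ for $i\ge j$ and with $D_V(Q)$.
By~\eqref{eq:pw}, our $2k+2$ operators commute on~$\RR$.

Let $E\subset\RR$ be a joint eigenspace with joint eigenvalue~$\mu$, and let $V^\mu\subset V$ be
the subspace on which the operators on~$V$ have this joint eigenvalue. By~\eqref{eq:pw},
$$E\otimes\C\cong\bigoplus_{V\in\Irr(G)}V^*\otimes V^\mu,$$
so the number of irreducible summands of $E\otimes\C$ is $\sum_V\dim V^\mu$.

Suppose $V^\mu\ne0$. By the scalars above and~\eqref{eq:z}, $\mu$ determines $m_1,\ldots,m_k$
and~$\pm\lambda$; that is, it determines $V$ up to duality. Moreover, $V^\mu$ lies in one of the
spaces $V_m$ of Lemma~\ref{lem:cg}, on which $D_V(Q)$ acts as~$Q_{m,z}$. Lemma~\ref{lem:tri}
and~\eqref{eq:z} now give
\begin{equation}
\label{eq:dim}
\dim V^\mu=1\ \text{ if $\lambda\ne0$ or $\sigma$ is even},\qquad
\dim V^\mu\le2\ \text{ otherwise}.
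\end{equation}
Two modules $V$ can contribute to the sum only if $\lambda\ne0$. Thus $E\otimes\C$ has at most two
irreducible summands, and only one if $\lambda=0$ and $\sigma$ is even.

If $E$ were the direct sum of nonzero real submodules $E_1$ and~$E_2$, then $E\otimes\C$ would have
exactly two irreducible summands $E_1\otimes\C$ and $E_2\otimes\C$, both of real type.
By~\eqref{eq:real}, $\lambda$ would be zero and $\sigma$ even. But in that case there is only one
summand. So $E$ is irreducible.
\end{proof}

\begin{corollary}
\label{cor:quot}
Let $\Gamma$ be a discrete central subgroup of $G=\SU(2)^k\times T^n$. For generic left invariant
metrics on $G/\Gamma$, in the same sense, every real eigenspace of the Laplace operator is
irreducible. This covers $\SO(3)$, $\U(2)$, and $\SO(4)$.
\end{corollary}

\begin{proof}
The left invariant metrics on $G$ and on $G/\Gamma$ are both parametrized by $\symtp(\g)$. For
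corresponding metrics, $G\to G/\Gamma$ is a Riemannian covering, so pullback embeds each real
eigenspace on $G/\Gamma$ as a nonzero submodule of a real eigenspace on~$G$. If the latter is
irreducible, then so is the former. The three groups named are quotients of $\SU(2)$,
$\SU(2)\times T^1$, and $\SU(2)^2$ by central subgroups of order two.
\end{proof}

The proof is now complete. We close with two by-products.

\begin{remark}
\label{rem:res}
In~\cite{S} the theorem is also expressed through the characteristic polynomials $p_V$ of the
operators $D_V(s)$. In that form it says that none of the following resultants vanishes identically
in~$s$:
\begin{itemize}
\item[(a)] $\res(p_V,p_W)$, for $V,W\in\Irr(G)$ with $W\not\cong V,V^*$;
\item[(b)] $\res(p_V,p_V')$, for $V$ not of quaternionic type;
\item[(c)] $\res(p_V,p_V'')$, for $V$ of quaternionic type.
\end{itemize}
This can be read off from the proof of Theorem~\ref{thm:main}. Choose a linear combination~$s$ of
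our tensors which separates the joint eigenvalues occurring in $V$ and~$W$. The eigenspaces of
$D_V(s)$ are then the nonzero spaces~$V^\mu$. Since $\mu$ determines $V$ up to duality, (a)~is nonzero
at~$s$. The modules of quaternionic type are those with $\lambda=0$ and $\sigma$~odd, so (b)~is nonzero
at~$s$ by~\eqref{eq:dim}. For $V$ of quaternionic type, $V^\mu$ is invariant under~$J$, and so has
even dimension. By~\eqref{eq:dim}, each root of~$p_V$ then has multiplicity exactly two, and (c)~is
nonzero at~$s$. The conditions for $G/\Gamma$ are among those for~$G$.
\end{remark}

\begin{remark}
\label{rem:explicit}
Explicit metrics are obtained as follows. Take $\theta_j:=2^{j/(n+1)}$ in Example~\ref{ex:torus}, and
denote the tensors of Theorem~\ref{thm:main} by $s_1,\ldots,s_{2k+2}$. By~\eqref{eq:tri}, all
components of their joint eigenvalues~$\mu$ are algebraic numbers. Let
$s_0:=\Omega_1+\ldots+\Omega_k+e_1^2+\ldots+e_n^2$, where $e_1,\ldots,e_n$ is the standard basis
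of~$\R^n$. This tensor belongs to a biinvariant metric, and $D(s_0)$ acts on each joint eigenspace by
the integer $\mu_0=\sum_j m_j(m_j+2)+|\lambda|^2$. Let $t$ be any transcendental real number so small
that
$$s_g:=s_0+t\,s_1+t^2s_2+\ldots+t^{2k+2}s_{2k+2}$$
is positive definite. Then $\Delta_g$ acts on the joint eigenspace belonging to~$\mu$ by
$\sum_{i=0}^{2k+2}\mu_it^i$, and this number determines~$\mu$. So the real eigenspaces of~$\Delta_g$
are the joint eigenspaces, and all of them are irreducible.
\end{remark}

\end{document}
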